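\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Large lattice polytopes are rarely normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanco and Santos found that about $13\%$ of the lattice $3$-polytopes of width larger than one with at most eleven lattice points are normal, and left open whether this persists. Haase, Paffenholz, Piechnik and Santos asked what proportion of the lattice $d$-polytopes of volume at most $V$ have a unimodular triangulation.

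We show that both proportions tend to zero, and we find the order of their logarithms. For each $d\ge 3$, the proportion of (equivalence classes of) lattice $d$-polytopes of volume at most $V$ that are very ample is $\exp(-\Theta(V^{(d-1)/(d+1)}))$. The same holds for normal polytopes and for those with a unimodular cover or triangulation. It also holds when non-hollow polytopes are counted by their number of lattice points.

The reason is that every prescribed local configuration appears many times on the boundary of almost every lattice polytope. For example, almost every lattice $d$-polytope $P$ has any given lattice $(d-1)$-polytope as a facet, and its first normal dilation is $(d-1)P$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{lattice $d$-polytope} we mean a $d$-dimensional polytope $P\subset\R^d$ with vertices in $\Z^d$. Its \emph{size} is $\#(P\cap\Z^d)$, and it is \emph{hollow} if no lattice point lies in its interior. The \emph{volume} $\vol(X)$ of a convex body $X$ is normalized so that unimodular simplices have volume one. The \emph{width} of $X$ is the least length of an interval $u(X)$, with $u$ a non-zero integer linear functional. Polytopes are counted up to \emph{equivalence}, that is, up to affine automorphisms of $\Z^d$.

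A lattice polytope $P$ is \emph{normal} if, for all $j\ge1$, each lattice point of $jP$ is a sum of $j$ lattice points of $P$. It is \emph{very ample} if, for each vertex $v$, each lattice point of $\cone(P-v)$ is a sum of lattice points of $P-v$. The following implications are standard~\cite{HPPS}:
\begin{equation}\label{eq:hierarchy}
\begin{gathered}
\text{unimodular triangulation}\ \Rightarrow\ \text{unimodular cover}\\
\Rightarrow\ \text{normal}\ \Rightarrow\ \text{very ample}.
\end{gathered}
\end{equation}

Throughout the paper $d\ge3$ is fixed and
\[
\alpha:=\frac{d-1}{d+1}.
\]
We consider three finite sets of equivalence classes:
\begin{itemize}
\item $\cV_d(V)$, the lattice $d$-polytopes of volume at most $V$;
\item $\cS_d(n)$, the non-hollow lattice $d$-polytopes of size exactly $n$;
\item $\cW(n)$, the lattice $3$-polytopes of size exactly $n$ and width larger than one.
\end{itemize}
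The order of growth of the first one is classical.

\begin{theorem}[Arnold~\cite{Arnold}, B\'ar\'any--Vershik~\cite{BV}; see also~\cite{Barany}]\label{thm:BV}
As $V\to\infty$, $\log|\cV_d(V)|=\Theta(V^\alpha)$.
\end{theorem}

All lattice polygons have the four properties in~\eqref{eq:hierarchy}. From dimension three on each of them can fail, and the following questions ask how often this happens.
\begin{itemize}
\item What proportion of $\cV_d(V)$ has a unimodular triangulation, for large $V$? This is due to Haase, Paffenholz, Piechnik and Santos~\cite[Section~1.5]{HPPS}. It was recently listed as open by Morales~\cite[Problem~4.4]{Morales}.
\item What proportion of $\cW(n)$ is normal, for large $n$? Blanco and Santos~\cite{BSenum} computed $\cW(n)$ for $n\le 11$ and saw the proportion stay near $13\%$. They left open whether it continues to do so.
\end{itemize}

We answer both.

\begin{theorem}\label{thm:main}
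For each $d\ge3$ there are constants $0<c<C$ with the following property. Fix any one of the four properties in~\eqref{eq:hierarchy}. For all large $V$, the proportion of $\cV_d(V)$ having it lies between
\[
\exp(-CV^{\alpha})\qquad\text{and}\qquad \exp(-cV^{\alpha}).
\]
The same is true, with $n$ in place of $V$, for $\cS_d(n)$ and (when $d=3$) for $\cW(n)$.
\end{theorem}

The upper bound is a special case of a result about arbitrary local configurations.

\begin{definition}\label{def:pattern}
A \emph{pattern} is a pair $(\Pi,A)$ where:
\begin{itemize}
\item $\Pi\subset\R^d$ is a rational polyhedron that contains no line, has its vertices in $\Z^d$, and has a $d$-dimensional recession cone;
\item $A\subset\Pi\cap\Z^d$ is a finite set containing all vertices of $\Pi$ and at least two points of each edge, bounded or not.
\end{itemize}
An \emph{occurrence} of the pattern in a lattice $d$-polytope $P$ is an affine automorphism $\varphi$ of $\Z^d$ such that
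\[
\varphi(A)\subset P\subset\varphi(\Pi).
\]
\end{definition}

Since $A$ can be taken as large as we like, an occurrence can force $P$ to agree with a copy of $\Pi$ on any prescribed bounded part of $\Pi$.

\begin{theorem}\label{thm:pattern}
For each pattern there are $\delta,c>0$ such that, for all large $V$, the proportion of $\cV_d(V)$ with at most $\delta V^\alpha$ occurrences is at most $\exp(-cV^\alpha)$. The same is true, with $n$ in place of $V$, for $\cS_d(n)$ and (when $d=3$) for $\cW(n)$.
\end{theorem}

The order $V^\alpha$ is best possible in both places, by Theorem~\ref{thm:BV} and Remark~\ref{rem:occ}. Table~\ref{table:results} lists some consequences. In it, and from now on, \emph{almost every} means all but a proportion $\exp(-cV^\alpha)$ or $\exp(-cn^\alpha)$, for some $c>0$, in each of the three families.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|c|}
\hline
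\textbf{Given} & \textbf{For almost every $P$} & \textbf{Section}\\
\hline\hline
-- & $P,2P,\dots,(d-2)P$ are not very ample & \ref{sec:hole}\\
\hline
a pointed rational $d$-cone & it is a vertex cone of $P$ & \ref{sec:faces}\\
\hline
a lattice polytope of dimension $<d$ & it is a face of $P$ & \ref{sec:faces}\\
\hline
\end{tabular}
\medskip
\caption{Consequences of Theorem~\ref{thm:pattern}, up to equivalence.}
\label{table:results}
\end{table}

The closest earlier work, and the sources of the ideas we use, are the following.
\begin{itemize}
\item In fixed dimension, the information we know of on the two questions is computational: the enumerations by size in~\cite{BS6,BSenum}, and Balletti's enumeration by volume~\cite{Balletti}. Morales~\cite{Morales} proves that most $0/1$-polytopes are not normal, a statement in which the dimension grows. Averkov, Hofscheier and Nill~\cite{AHN} show that wide lattice polytopes contain a unimodular simplex but need not be very ample.

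\item We share the step of deleting vertices with the method by which Blanco and Santos classify $3$-polytopes of size six~\cite{BS6}. They delete vertices to reach a known configuration. They then recover the polytope from finitely many possible gluings along a tetrahedron, with volumes as coordinates. Thin configurations are studied through their sections by parallel planes. We delete and recover lattice points at many places of one large polytope at once. Their lists of polytopes are not needed.

\item Showing that a pattern is frequent by inserting it in many ways is the idea behind Kesten's pattern theorem for self-avoiding walks~\cite{Kesten} and its version for lattice clusters by Madras~\cite{Madras}. For convex polytopes the difficulty is to find places where an insertion is possible and has only a local effect. Theorem~\ref{thm:sites} provides them.
\end{itemize}

\section{Preliminaries}

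\subsection{Notation and known results}

We put $\beta:=(d-2)/d$, so that
\begin{equation}\label{eq:beta}
\beta<\alpha\qquad\text{and}\qquad (d+1)\beta=d-1-\tfrac2d .
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $d$ unless we say otherwise.

We write $B(x,t)$ for a closed Euclidean ball. By John's theorem, for each convex body $X$ we can choose an origin and a Euclidean structure with $B(0,1)\subset X\subset B(0,d)$. We then say that $X$ is in \emph{round position}. The origin need not be a lattice point. We denote by $\Lambda$ the lattice of differences of lattice points, by $\Lambda^*$ its dual, by $\Delta$ its determinant and by $\mu(\Lambda)$ its covering radius. In round position $c\le\Delta\vol(X)\le C$.

For a facet $F$ of a lattice polytope, $u_F\in\Lambda^*$ is its primitive outer normal and $\theta_F:=u_F/|u_F|$. The lattice in the hyperplane of $F$ has determinant $|u_F|\Delta$, so the Euclidean area of $F$ satisfies
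\begin{equation}\label{eq:area}
\area(F)\ge |u_F|\,\Delta/(d-1)! .
\end{equation}

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item \textup{(Andrews~\cite{Andrews}; B\'ar\'any--Larman~\cite{BL} for facets).} For $2\le k\le d$, a lattice $k$-polytope of volume $V$ has at most $CV^{(k-1)/(k+1)}$ vertices and facets.
\item \textup{(Lagarias--Ziegler~\cite{LZ}).} A non-hollow lattice $d$-polytope of size $n$ has volume at most $C_0n$, where $C_0$ depends only on $d$.
\item \textup{(Transference, see~\cite{Ban}).} If all non-zero vectors in the dual of a lattice have length at least $t$, then the lattice has covering radius at most $C/t$.
\item \textup{(B\'ar\'any--Vershik~\cite{BV}).} Each lattice $d$-polytope $P$ is equivalent to one contained in a box $\prod_i[0,\gamma_i]$, with positive integers $\gamma_i$ and $\prod_i\gamma_i\le C\vol(P)$.
\item \textup{(Nill--Ziegler~\cite{NZ}).} All but finitely many classes of hollow lattice $d$-polytopes have a lattice projection onto a hollow lattice $(d-1)$-polytope.
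\end{enumerate}
\end{theorem}

We also use two elementary facts. A lattice $d$-polytope of volume $V$ has size at most $V+d$. And there are at most $n^{d+1}$ equivalences sending a given lattice $d$-polytope into a given polytope of size $n$, since an affine map is determined by the images of $d+1$ affinely independent points.

\begin{remark}\label{rem:occ}
Let $\varphi$ be an occurrence of $(\Pi,A)$ in $P$, and let $p$ be a vertex of $\Pi$. The set $A$ has a second point on each edge at $p$. Hence $\varphi(p)$ is a vertex of $P$, and $\varphi$ sends the tangent cone of $\Pi$ at $p$ onto that of $P$ at $\varphi(p)$. So $\varphi$ is determined by $\varphi(p)$ and a bijection between the primitive generators of the two cones. The number of occurrences with a given value of $\varphi(p)$ is therefore bounded in terms of the pattern. In particular, $P$ has $O(\vol(P)^\alpha)$ occurrences.
\end{remark}

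\subsection{Two bounds on the number of facets}

The first bound comes from slicing with parallel planes.

\begin{lemma}\label{lemma:flat}
Let $P$ be a lattice $d$-polytope, let $w$ be a positive integer, and let $X$ be a convex body of width at most $w$. Then $X$ contains at most $C_w\vol(X)^\beta+1$ facets of $P$, where $C_w$ depends only on $d$ and $w$.
\end{lemma}

\begin{proof}
Suppose $X$ contains at least two facets of $P$, and let $Q$ be the convex hull of all those it contains. Then $Q$ is a lattice $d$-polytope having each of them as a facet, and $1\le\vol(Q)\le\vol(X)$. Choose coordinates with $Q\subset\R^{d-1}\times[0,w]$.

Consider the non-empty sections $Q_j=Q\cap\{x_d=j+\frac12\}$, for integers $0\le j<w$. They are $(d-1)$-dimensional. Every facet of $Q$, except for at most two horizontal ones, meets some $Q_j$ in a facet of $Q_j$, and different facets of $Q$ give different ones. Since $Q$ contains a pyramid of height $1/2$ over $Q_j$, the normalized $(d-1)$-volume of $Q_j$ is at most $2\vol(Q)$. The vertices of $Q_j$ lie on edges of $Q$, so $2\cdot w!\cdot Q_j$ is a lattice polytope. Apply Theorem~\ref{thm:known}(1) to it, with $k=d-1$.
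\end{proof}

\begin{lemma}\label{lemma:ellipsoid}
Let $P$ be a lattice $d$-polytope, $X$ an ellipsoid and $T>0$. The number of facets $F$ of $P$ such that $F\subset X$ and $u_F(X)$ has length at most $T$ is at most
\[
C\left(\frac{T^d}{\vol(X)}+\vol(X)^\beta\right)+1 .
\]
\end{lemma}

\begin{proof}
Suppose there are at least two such facets. Their convex hull $Q\subset X$ is a lattice $d$-polytope, so $T\ge1$. Choose the Euclidean structure in which $X$ is a unit ball. Then $|u_F|\le T/2$ for all these facets.

Assume first that $\Lambda$ contains a primitive vector $z$ with $|z|\le1/T$. The integers $\ip{u_F}{z}$ have absolute value at most $1/2$, so they vanish. Hence the facets project, along $z$, to distinct facets of the projection of $Q$. This projection lies in a unit ball, and it is a lattice $(d-1)$-polytope for a lattice of determinant $\Delta/|z|\ge\Delta$. Its volume is thus at most $C\vol(X)$, and it has at most $C\vol(X)^\beta$ facets.

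If there is no such $z$, then $\mu(\Lambda^*)\le CT$ by Theorem~\ref{thm:known}(3). The Voronoi cells of the $u_F$ in $\Lambda^*$ have Euclidean volume $1/\Delta$ and lie in $B(0,CT)$. So there are at most $CT^d\Delta\le CT^d/\vol(X)$ of them.
\end{proof}

\subsection{A lower bound for the number of polytopes}

The next lemma is a variant of Arnold's construction~\cite{Arnold}. We include it because we need it for each exact size.

\begin{lemma}\label{lemma:lower}
For large $n$ and $V$ we have $|\cS_d(n)|\ge\exp(cn^\alpha)$ and $|\cV_d(V)|\ge\exp(cV^\alpha)$.
\end{lemma}

\begin{proof}
Let $q=\lfloor c_1n^{1/(d+1)}\rfloor$ and $M=(2q+1)^{d-1}$. For an integer $h\ge2dq^2$ let
\[
A_h=\{(x,t)\in\Z^{d-1}\times\Z:\ \|x\|_\infty\le q,\ \ |x|^2\le t\le h-|x|^2\}.
\]
This is the set of lattice points of a polytope, and the $2M$ points $(x,|x|^2)$ and $(x,h-|x|^2)$ are vertices of it. If $c_1$ is small then $|A_{2dq^2}|\le n$. Since $|A_{h+1}|=|A_h|+M$, there is an $h$ with $k:=|A_h|-n\in[M/2,3M/2]$.

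Deleting any $k$ of the $2M$ vertices leaves the lattice points of a polytope of size $n$, which has $(0,dq^2)$ in its interior. There are $\binom{2M}{k}\ge2^{M/2}$ choices, and each class arises at most $|A_h|^{d+1}$ times. As $M\ge cn^\alpha$, the first bound follows. The second follows from the first and Theorem~\ref{thm:known}(2).
\end{proof}

\section{Overview of the counting scheme}

Fix a pattern and two small numbers $\varepsilon,\delta>0$. A lattice $d$-polytope $P$ of volume at most $V$ with at most $\delta V^\alpha$ occurrences falls in one of two cases.

\begin{itemize}
\item $P$ has at most $\varepsilon V^\alpha$ facets (Case A, Section~\ref{sec:few}). Encoding a polytope by its facet normals shows that these form a negligible part of $\cV_d(V)$.

\item $P$ has more than $\varepsilon V^\alpha$ facets (Case B, Section~\ref{sec:gluing}). Then it has $\Omega(V^\alpha)$ disjoint \emph{sites}, as defined below. This is proved in Section~\ref{sec:sites}.
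\end{itemize}

A \emph{cap} of $P$ is a $d$-dimensional intersection of $P$ with a closed half-space.

\begin{definition}\label{def:site}
A \emph{$(K,w)$-site} of $P$ is a pair of caps $D\subset D^+$ such that $D$ has width larger than $w$, $\vol(D^+)\le K$, and every facet of $P$ meeting $D$ is contained in $D^+$. Sites are \emph{disjoint} if their caps $D^+$ are.
\end{definition}

Each condition has its own role. Because $D$ is wide, deleting some of its lattice points creates an occurrence. Because $D$ has bounded volume, the deleted points can be put back, starting from that occurrence, in a bounded number of ways. The condition on facets ensures that no other occurrences are created far from the site.

We do this at $k\approx\delta V^\alpha$ sites. There are at least $(c/\delta)^k$ ways of choosing them but, up to a polynomial factor, only $C^k$ ways of undoing the process. So, for small $\delta$, the polytopes of Case B are exponentially outnumbered by their subpolytopes. This suffices for $\cV_d(V)$. To count by size we must also restore the number of lattice points, which is done in Section~\ref{sec:size}.

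\section{Case A: Polytopes with few facets}\label{sec:few}

We follow the encoding of B\'ar\'any and Vershik~\cite{BV}, keeping track of the number of facets. Let $0<\varepsilon\le1$ and $m=\varepsilon V^\alpha$. Let $P$ have volume at most $V$ and at most $m$ facets.

By Theorem~\ref{thm:known}(4) we may assume $P\subset\prod_i[0,\gamma_i]$. Enlarging the box if needed, $\Gamma:=\prod_i\gamma_i$ satisfies $V\le\Gamma\le CV$. There are at most $(CV)^d$ such boxes, and we fix one.

For each facet $F$ let $\nu_F\in\Z^d$ be $u_F$ times the normalized $(d-1)$-volume of $F$. By Minkowski's uniqueness theorem, the set of these vectors determines $P$ up to translation. The absolute value of the $i$-th entry of $\nu_F$ is the normalized volume of the projection of $F$ along $e_i$. These volumes add up to at most $2(d-1)!\,\Gamma/\gamma_i$. So, with $\|\nu\|:=\sum_i\gamma_i|\nu_i|$,
\begin{equation}\label{eq:sum}
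\sum_F\|\nu_F\|\le2\,d!\,\Gamma .
\end{equation}
We count two kinds of vectors separately.

\begin{itemize}
\item \emph{Vectors with a zero entry.} Their facets project to facets of a coordinate projection of $P$, which has volume at most $CV$. So there are at most $CV^\beta$ of them, with entries bounded by $CV$. This gives $\exp(O(V^\beta\log V))$ possibilities.

\item \emph{Vectors with no zero entry.} Put $t=m/\Gamma$. Then
\[
Z:=\sum_{\nu\in(\Z\setminus\{0\})^d}e^{-t\|\nu\|}
=\prod_i\frac{2}{e^{t\gamma_i}-1}
\le\frac{2^d\,\Gamma^{d-1}}{m^d}\le\frac{Cm}{\varepsilon^{d+1}} .
\]
A set of $j$ such vectors satisfying~\eqref{eq:sum} contributes at least $j!\,e^{-2\,d!\,m}$ to $Z^j$. Hence the number of possible sets is at most
\[
e^{2\,d!\,m}\sum_{j\le m}\frac{Z^j}{j!}\le\left(\frac{C}{\varepsilon^{d+1}}\right)^{m}.
\]
\end{itemize}

Since $\beta<\alpha$, and $\varepsilon\log(C/\varepsilon^{d+1})\to0$ as $\varepsilon\to0$, we have proved:

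\begin{theorem}\label{thm:few}
For each $\eta>0$ there is an $\varepsilon>0$ such that, for large $V$, at most $\exp(\eta V^\alpha)$ classes in $\cV_d(V)$ have at most $\varepsilon V^\alpha$ facets.
\end{theorem}

\section{Wide caps in polytopes with many facets}\label{sec:sites}

Fix $\varepsilon>0$ and a positive integer $w$. Let $P$ be a lattice $d$-polytope in round position, with volume at most $V$ and at least $\varepsilon V^\alpha$ facets. Put
\[
r:=V^{-1/(d+1)},\qquad N:=V^\alpha=r^{1-d}.
\]
In this section $c$ and $C$ may depend on $d$ and $\varepsilon$. We will choose constants $a$, $\rho$, $R$ and $L$, in this order. The first three depend only on $d$ and $\varepsilon$, and $L$ depends also on $w$. We always assume $V$ to be large with respect to all of them.

By Theorem~\ref{thm:known}(1) we have $\vol(P)\ge cV$, so $cr^{d+1}\le\Delta\le Cr^{d+1}$.

\subsection{Good facets}

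Call a facet $F$ \emph{good} if $|u_F|\le ar^{-2}$ and $F$ meets a ball of radius $\rho$ contained in $P$. We claim that, for suitable $a$ and $\rho$, at least $\varepsilon N/2$ facets are good. To see this we discard three sets of facets.

\begin{itemize}
\item \emph{Those with $|u_F|>ar^{-2}$.} By~\eqref{eq:area} each has area at least $car^{d-1}$, and $\area(\partial P)\le C$. So there are at most $CN/a$ of them.

\item \emph{Those with $|u_F|<r^{-2}/a$.} Apply Lemma~\ref{lemma:ellipsoid} with $X=B(0,d)$ and $T=2dr^{-2}/a$. It shows that there are at most $CN/a^d+CV^\beta$ of them. Fix $a$ so that each of these first two sets has at most $\varepsilon N/8$ elements.

\item \emph{Those remaining that meet no ball of radius $\rho$ contained in $P$.} For $\rho<1$, the polytope $P_\rho=\{z:B(z,\rho)\subset P\}$ contains $(1-\rho)P$. Each facet of $P_\rho$, moved a distance $\rho$ along its outer normal, lies in a facet of $P$, and that facet meets such a ball. Hence the facets meeting no such ball have total area at most
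\[
\area(\partial P)-\area(\partial P_\rho)\le\bigl(1-(1-\rho)^{d-1}\bigr)\area(\partial P)\le C\rho .
\]
(This is the rolling ball estimate of McMullen~\cite{McMullen} and Sch\"utt--Werner~\cite{SW}.) By~\eqref{eq:area}, each remaining facet has area at least $cr^{d-1}/a$. So we can fix $\rho$ such that this third set has at most $\varepsilon N/4$ elements.
\end{itemize}

All other facets are good, which proves the claim.

\subsection{Round directions}

Let $R>d$. Call a unit vector $\theta$ \emph{round} if there is a vertex $x$ of $P$ with $P\subset B(x-R\theta,R)$. Equivalently,
\begin{equation}\label{eq:round}
|x-y|^2\le2R\,\ip{x-y}{\theta}\qquad\text{for all }y\in P.
\end{equation}
Then $x=x(\theta)$ is the unique maximizer of $\ip{\cdot}{\theta}$ on $P$. The round directions form a closed set $G\subset\Sph$.

\begin{lemma}\label{lemma:G}
$G$ is not empty, and $\area(\Sph\setminus G)\le C/R$.
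\end{lemma}

\begin{proof}
Let $Y$ be the intersection of the balls $B(x,R)$ over all vertices $x$ of $P$. It is convex and contains $B(0,R-d)$. Each point of $\partial Y$ is at distance exactly $R$ from some vertex, so it equals $x(\theta)-R\theta$ for some $\theta\in G$. Splitting $G$ according to the value of $x(\theta)$ gives
\[
R^{d-1}\area(G)\ge\area(\partial Y)\ge(R-d)^{d-1}\area(\Sph).\qedhere
\]
\end{proof}

For $\theta\in G$, $x=x(\theta)$ and $\sigma>0$ consider the cap
\[
D(\theta,\sigma):=\{y\in P:\ \ip{x-y}{\theta}\le2R\sigma^2\}.
\]

\begin{lemma}\label{lemma:caps}
There are a constant $C_1$, independent of $R$, and a constant $L_0$, depending on $R$, such that for all $\theta\in G$:
\begin{enumerate}
\item $D(\theta,\sigma)\subset B(x,2R\sigma)$ and $\vol(D(\theta,\sigma))\le CR^d(\sigma/r)^{d+1}$.
\item Every facet $F$ with $|\theta_F-\theta|\le\sigma$ is contained in $D(\theta,\sigma)$.
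\item If $\sigma\ge L_0r$, at most $C_1(\sigma/r)^{d-1}$ good facets satisfy $|\theta_F-\theta|\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in (1) is immediate from~\eqref{eq:round}. It implies that $D(\theta,\sigma)$ lies in the ellipsoid $X$ centred at $x$ with semi-axis $4R\sigma^2$ along $\theta$ and semi-axes $4R\sigma$ orthogonal to $\theta$. The volume of $X$ is $R^d(\sigma/r)^{d+1}$ times a factor between $c$ and $C$.

For (2), let $y\in F$. Since $\ip{x-y}{\theta_F}\le0$,
\[
\ip{x-y}{\theta}\le\ip{x-y}{\theta-\theta_F}\le\sigma|x-y| .
\]
Together with~\eqref{eq:round} this gives $|x-y|\le2R\sigma$, and then $\ip{x-y}{\theta}\le2R\sigma^2$.

For (3), note that the facets in question lie in $X$. The component of $\theta_F$ orthogonal to $\theta$ has length at most $\sigma$, so $X$ has Euclidean width at most $16R\sigma^2$ in direction $\theta_F$. Thus Lemma~\ref{lemma:ellipsoid} applies with $T=16aR(\sigma/r)^2$. By~\eqref{eq:beta}, the number of facets is at most
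\[
Ca^d(\sigma/r)^{d-1}+CR^{d-2}(\sigma/r)^{d-1-2/d}+1 .
\]
The first term does not involve $R$. It dominates once $\sigma/r$ is large in terms of $R$.
\end{proof}

Let $s:=Lr$, where $L\ge L_0$ is still to be chosen.

\begin{lemma}\label{lemma:near}
One can fix $R$ so that, for every $L\ge L_0$, at least $\varepsilon N/4$ good facets have $\theta_F$ within distance $s$ of $G$.
\end{lemma}

\begin{proof}
Let $t_F$ be the distance from $\theta_F$ to $G$, and consider the good facets with $t_F>s$. For each of them the set $U_F=\{\theta\in\Sph:|\theta-\theta_F|<t_F\}$ misses $G$ and has area at least $ct_F^{d-1}$.

Go through these facets in decreasing order of $t_F$, and select $F$ if $U_F$ is disjoint from the sets selected before. Every normal under consideration is then within $2t_F$ of $\theta_F$ for some selected $F$. So it is within $3t_F$ of a point of $G$ closest to $\theta_F$. By Lemmas~\ref{lemma:caps}(3) and~\ref{lemma:G}, the number of these facets is at most
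\[
\sum_{F\text{ selected}}C_1(3t_F/r)^{d-1}\le CC_1N\area(\Sph\setminus G)\le CC_1N/R .
\]
Neither $C$ nor $C_1$ depends on $R$ or $L$. Fix $R$ so that the last bound is at most $\varepsilon N/4$.
\end{proof}

\subsection{Sites}

From here on constants may depend on $R$. Let $\Theta$ be a maximal subset of $G$ with pairwise distances at least $s$. Then $|\Theta|\le Cs^{1-d}=CN/L^{d-1}$, and each of the normals given by Lemma~\ref{lemma:near} is within $2s$ of $\Theta$.

Call $\theta\in\Theta$ \emph{rich} if at least $\varepsilon_1L^{d-1}$ good facets have $|\theta_F-\theta|\le2s$. Choose $\varepsilon_1>0$, independent of $L$, so that the directions that are not rich account for at most $\varepsilon N/8$ facets. The rich ones then account for at least $\varepsilon N/8$. By Lemma~\ref{lemma:caps}(3) there are at least $cN/L^{d-1}$ rich directions.

For each rich $\theta$ put
\[
D:=D(\theta,2s),\qquad D^+:=D(\theta,s^+),\qquad\text{where } s^+:=(2+16R/\rho)\,s .
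\]
We check that these are sites, and that many of them are disjoint.

\begin{itemize}
\item \emph{Width.} The cap $D$ has volume at most $CL^{d+1}$ and contains at least $\varepsilon_1L^{d-1}$ facets. If its width were at most $w$, Lemma~\ref{lemma:flat} and~\eqref{eq:beta} would give $\varepsilon_1L^{d-1}\le CC_wL^{d-1-2/d}+1$. Fix $L\ge L_0$ so large that this fails.

\item \emph{Volume.} Now that $L$ is fixed, Lemma~\ref{lemma:caps}(1) gives a constant $K$ such that $D^+$ has volume at most $K$ and diameter at most $Kr$.

\item \emph{Facets meeting $D$.} Choose a good facet $F_0\subset D$ whose unit normal $\theta_0$ is within $2s$ of $\theta$. Choose $y_0\in F_0$ with $B(y_0-\rho\theta_0,\rho)\subset P$. For any facet $F$ and any $y\in F$ we have $\ip{y_0-\rho\theta_0}{\theta_F}+\rho\le\ip{y}{\theta_F}$ and $\ip{y-y_0}{\theta_0}\le0$. Hence
\[
\tfrac\rho2\,|\theta_F-\theta_0|^2\le\ip{y-y_0}{\theta_F}\le\ip{y-y_0}{\theta_F-\theta_0},
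\]
and so
\begin{equation}\label{eq:lip}
|\theta_F-\theta_0|\le2|y-y_0|/\rho .
\end{equation}
If $y\in F\cap D$ then $|y-y_0|\le8Rs$. Thus $|\theta_F-\theta|\le s^+$, and $F\subset D^+$ by Lemma~\ref{lemma:caps}(2).

\item \emph{Disjointness.} Suppose that the caps $D^+$ of two rich directions $\theta$ and $\theta'$ meet. The points $y_0$ and $y_0'$ chosen for them are at distance at most $8Rs^+$, so~\eqref{eq:lip} gives $|\theta-\theta'|\le4s+16Rs^+/\rho\le Cs$. The points of $\Theta$ are $s$-separated, so each $D^+$ meets a bounded number of the others. A greedy choice keeps a fixed proportion of them pairwise disjoint.
\end{itemize}

We have proved:

\begin{theorem}\label{thm:sites}
For all $\varepsilon>0$ and $w\ge1$ there are $K,\kappa>0$ such that the following holds for large $V$. Every lattice $d$-polytope $P$ of volume at most $V$ with at least $\varepsilon V^\alpha$ facets has at least $\kappa V^\alpha$ pairwise disjoint $(K,w)$-sites. With $P$ in round position, they can be taken of diameter at most $KV^{-1/(d+1)}$.
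\end{theorem}

\section{Case B: Polytopes with many facets (but few occurrences)}\label{sec:gluing}

Fix a pattern $(\Pi,A)$. A $d$-dimensional rational cone contains a lattice basis. So, after applying an equivalence to the pattern, we may assume $\R_{\ge0}^d\subset\Pi$. Note that $A$ affinely spans $\R^d$.

\subsection{Placing the pattern in a wide cap}

\begin{lemma}\label{lemma:plant}
There is a $w$, depending only on the pattern, with the following property. If $D$ is a cap of a lattice $d$-polytope $P$ and has width larger than $w$, then some affine automorphism $\varphi$ of $\Z^d$ satisfies
\[
\varphi(A)\subset D\qquad\text{and}\qquad P\setminus D\subset\varphi(\Pi).
\]
\end{lemma}

\begin{proof}
Put $D$ (not $P$) in round position. Every non-zero $u\in\Lambda^*$ has $2d|u|>w$, so $\mu:=\mu(\Lambda)\le C/w$. Take $w$ large enough that $\mu\le1/2$, and let $z$ be a lattice point with $|z|\le\mu$.

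Write $D=\{y\in P:\ip{y}{\xi}\le t\}$ with $|\xi|=1$. Since $B(0,1)\subset D$ we have $t\ge1$. For $y\in P\setminus D$, the segment from $z$ to $y$ contains a point $y'\in D$ with $\ip{y'}{\xi}=t$. Then $\ip{y'-z}{\xi}\ge1/2$ and $|y'-z|\le d+1/2$. Therefore
\[
P\setminus D\subset z+\Sigma,\qquad\text{where }\ \Sigma:=\{v:(2d+1)\ip{v}{\xi}\ge|v|\}.
\]

The cone $\Sigma$ is pointed and, up to rotation, depends only on $d$. Choose a simplicial cone containing $\Sigma\setminus\{0\}$ in its interior. Take its generators $f^0_1,\dots,f^0_d$ so long that both properties survive moving each generator a distance at most one. There are $f_i\in\Lambda$ with $|f_i-\mu f_i^0|\le\mu$. They are linearly independent, have length at most $C\mu$, and generate a cone containing $\Sigma$.

By the Hermite normal form, there is a basis $b_1,\dots,b_d$ of $\Lambda$ with
\[
f_i=\sum_{j\le i}c_{ij}b_j,\qquad c_{ii}\ge1,\qquad 0\le c_{ij}<c_{ii}\ \text{ for }j<i .
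\]
All coefficients are non-negative, so $\Sigma\subset\cone(b_1,\dots,b_d)$. Also $|b_i|\le|f_i|+\sum_{j<i}|b_j|$, so $|b_i|\le C\mu$ for all $i$.

Define $\varphi(y_1,\dots,y_d)=z+\sum_iy_ib_i$. Then $P\setminus D\subset\varphi(\R^d_{\ge0})\subset\varphi(\Pi)$. Finally, $\varphi(A)\subset B(0,1)\subset D$ if $w$ is large in terms of $A$.
\end{proof}

\subsection{Deleting lattice points}

Fix this $w$ and an $\varepsilon>0$, and take $K$ and $\kappa$ from Theorem~\ref{thm:sites}. For each $P$ as in that theorem fix $m=\lceil\kappa V^\alpha\rceil$ of its sites $(D_i,D_i^+)$. Fix also a map $\varphi_i$ for each $D_i$, as in Lemma~\ref{lemma:plant}. For $S\subset\{1,\dots,m\}$ define
\[
P_S:=\conv\Bigl(P\cap\Z^d\cap\bigcap_{i\in S}\varphi_i(\Pi)\Bigr).
\]

\begin{lemma}\label{lemma:delete}
There is a constant $C_2$, depending only on $K$ and the pattern, such that:
\begin{enumerate}
\item The lattice points of $P\setminus P_S$ lie in $\bigcup_{i\in S}D_i$, and there are at most $(K+d)|S|$ of them.
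\item For each $i\in S$, the map $\varphi_i$ is an occurrence in $P_S$.
\item At most $C_2|S|$ occurrences in $P_S$ are not occurrences in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice points of $D_i^+$ include $\varphi_i(A)$, so their convex hull is a lattice $d$-polytope of volume at most $K$. Hence there are at most $K+d$ of them. Together with $P\setminus D_i\subset\varphi_i(\Pi)$, this gives (1). For $j\ne i$ we have $\varphi_i(A)\subset D_i\subset P\setminus D_j\subset\varphi_j(\Pi)$, which gives (2).

For (3), let $v$ be a vertex of $P_S$ at which $P_S$ and $P$ have different tangent cones. We claim that $v\in D_i^+$ for some $i\in S$.

The normal cone of $P_S$ at $v$ is $d$-dimensional and strictly contains that of $P$, which is closed. So there is a linear functional $\lambda$ that is maximized on $P_S$ at $v$, but is not maximized on $P$ at $v$. Let $U$ be the set of vertices of $P$ with $\lambda>\lambda(v)$. It is non-empty, and it is connected in the graph of $P$, since from any vertex an increasing edge path leads to the face where $\lambda$ is maximal. By (1), $U\subset\bigcup_{i\in S}D_i$.

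An edge of $P$ with an end in $D_i$ lies in a facet meeting $D_i$, hence in $D_i^+$. The sites are disjoint, so $U$ lies in a single $D_i$, and all edges incident to $U$ lie in $D_i^+$. Every vertex of the polytope $P\cap\{\lambda\ge\lambda(v)\}$ lies on one of these edges. (A vertex of $P$ at level exactly $\lambda(v)$ has an increasing edge.) So that polytope, which contains $v$, lies in $D_i^+$. This proves the claim.

Now let $\varphi$ be an occurrence in $P_S$ such that no vertex of $\varphi(\Pi)$ lies in $\bigcup_{i\in S}D_i^+$. By the claim and Remark~\ref{rem:occ}, $P$ is contained in the tangent cone of $\varphi(\Pi)$ at each of its vertices. The intersection of these cones is $\varphi(\Pi)$, so $\varphi$ is an occurrence in $P$. Any other occurrence sends some vertex of $\Pi$ to one of at most $(K+d)|S|$ points, and Remark~\ref{rem:occ} bounds their number.
\end{proof}

\subsection{Gluing the points back}

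Let
\[
\Omega:=\{q\in\Z^d:\ \vol(\conv(A\cup\{q\}))\le K\}.
\]
This set is finite. Indeed, fix $d+1$ affinely independent points of $A$. By Cramer's rule, a point $q$ is determined by the signed volumes of the $d+1$ simplices that it forms with $d$ of them. These are entries of a \emph{volume vector} in the sense of~\cite{BS6}, and for $q\in\Omega$ they are integers in $[-K,K]$. Since $\varphi_i(A)\subset D_i$, we have
\[
E_i:=\varphi_i^{-1}(D_i\cap\Z^d)\subset\Omega .
\]
By Lemma~\ref{lemma:delete}(1),
\begin{equation}\label{eq:recover}
P=\conv\Bigl(P_S\cup\bigcup_{i\in S}\varphi_i(E_i)\Bigr).
\end{equation}

Let $C_3:=C_2+1+|\Omega|$, $\delta:=2^{-C_3-2}\kappa$ and $k:=\lceil\delta V^\alpha\rceil$. Let $\cB$ be a set of pairwise inequivalent lattice $d$-polytopes, each with volume at most $V$, at least $\varepsilon V^\alpha$ facets, and at most $\delta V^\alpha$ occurrences. We count the pairs $(P,S)$ with $P\in\cB$ and $|S|=k$. For large $V$, their number is
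\begin{equation}\label{eq:pairs}
|\cB|\binom mk\ge|\cB|\Bigl(\frac mk\Bigr)^k\ge2^{(C_3+1)k}\,|\cB| .
\end{equation}

Now fix a polytope $Q$ equivalent to one of the $P_S$. By Lemma~\ref{lemma:delete}(3), it has at most $(C_2+1)k$ occurrences. For each pair $(P,S)$ with $P_S$ equivalent to $Q$, choose an equivalence $g$ with $g(P_S)=Q$ and record:
\begin{itemize}
\item the set $\{g\varphi_i:i\in S\}$ of occurrences in $Q$;
\item for each of them, the subset $E_i$ of $\Omega$.
\end{itemize}
There are at most $2^{(C_2+1)k}\,2^{|\Omega|k}=2^{C_3k}$ possible records.

By~\eqref{eq:recover} the record determines $g(P)$, hence the member $P$ of $\cB$. This leaves at most $(V+d)^{d+1}$ possibilities for $g$. Once $g$ is known so are the maps $\varphi_i$, $i\in S$. They determine $S$, because the sets $\varphi_i(A)$ lie in disjoint caps. So at most $2^{C_3k}(V+d)^{d+1}$ pairs give the class of $Q$. Comparing with~\eqref{eq:pairs}, we obtain:

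\begin{theorem}\label{thm:caseB}
With $\delta$, $k$ and $\cB$ as above and $V$ large, the polytopes $P_S$ with $P\in\cB$ and $|S|=k$ represent at least
\[
\frac{2^{\delta V^\alpha}}{(V+d)^{d+1}}\,|\cB|
\]
equivalence classes.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pattern} for $\cV_d(V)$]
By Lemma~\ref{lemma:lower} there is an $\eta>0$ with $|\cV_d(V)|\ge\exp(2\eta V^\alpha)$. Take $\varepsilon$ from Theorem~\ref{thm:few}. Then Case A has proportion at most $\exp(-\eta V^\alpha)$. Let $\cB$ represent the classes in Case B. Every $P_S$ has volume at most $V$, so Theorem~\ref{thm:caseB} gives $|\cB|\le2^{-\delta V^\alpha}(V+d)^{d+1}|\cV_d(V)|$.
\end{proof}

\section{Polytopes of a fixed size}\label{sec:size}

\subsection{Non-hollow polytopes}

Put $V:=C_0n$, so that $\cS_d(n)\subset\cV_d(V)$ by Theorem~\ref{thm:known}(2), and let $r=V^{-1/(d+1)}$. By Lemma~\ref{lemma:lower} and Theorem~\ref{thm:few}, we can fix $\varepsilon$ so that Case A has proportion at most $\exp(-cn^\alpha)$ in $\cS_d(n)$. Let $\cB$ represent the classes of $\cS_d(n)$ in Case B. In this subsection constants may depend on the pattern.

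The polytopes $P_S$ may have size smaller than $n$. We add all the missing points in one place, so that little information is lost.

\begin{lemma}\label{lemma:pad}
The polytopes $P_S$ with $P\in\cB$ and $|S|=k$ represent at most $\exp(o(V^\alpha))\,|\cS_d(n)|$ classes.
\end{lemma}

\begin{proof}
Take one $Q=P_S$ from each class, with $P$ in round position. We know three things about it. First, $Q$ has size between $n-CV^\alpha$ and $n$, by Lemma~\ref{lemma:delete}(1). Second, each vertex of $P$ is within distance $Kr$ of $Q$, so $B(0,1/2)\subset Q\subset B(0,d)$ for large $V$. Third, $P$ has a cap of width larger than one and diameter at most $Kr$, so $\mu(\Lambda)\le Cr$ by Theorem~\ref{thm:known}(3). In particular $Q$ is not hollow.

Let $x=h\theta$ be a point of $\partial Q$ closest to the origin, with $|\theta|=1$ and $h\ge1/2$. Then
\[
B(0,h)\subset Q\subset\{y:\ip{y}{\theta}\le h\}.
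\]
Put $\tau=C_4r^{2/d}$ and $J=B(x+2\tau\theta,\tau)$. This ball is disjoint from $Q$. Since $d\ge3$ we have $\mu(\Lambda)\le\tau/2$ for large $V$, so $J$ contains at least $c\tau^d/\Delta\ge cC_4^dV^\alpha$ lattice points. Fix $C_4$ so large that $Y:=\conv(Q\cup J)$ contains at least $n$ lattice points.

Start with the convex hull of the lattice points of $Y$. As in~\cite[Section~2]{BHHS}, delete vertices not in $Q$, one at a time, until the size is $n$. This gives a non-hollow lattice polytope $Q^+$ of size $n$ with $Q\subset Q^+\subset Y$. It remains to bound the number of $Q$ that give the same class of $Q^+$.

A point $y\in Y\setminus Q$ violates a facet inequality $\ip{\cdot}{\xi}\le h'$ of $Q$, where $|\xi|=1$ and $h'\ge h$. Some point of $J$ violates it too, so $\ip{x}{\xi}>h-3\tau$, and hence $|\xi-\theta|^2\le12\tau$. As $|y|\le d+1$, the point $y$ lies in the half-space
\[
H:=\bigl\{y:\ip{y}{\theta}\ge h-(d+1)\sqrt{12\tau}\bigr\}.
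\]
So $Q$ and $Q^+$ have the same lattice points outside $H$. Given $Q^+$, there are $n^{O(1)}$ possibilities for this set, since it is cut out from $n$ points by a half-space.

Let $Q'$ be the convex hull of the lattice points in $Q\cap H$. It is $d$-dimensional, because $Q\cap H$ contains a ball of radius $\sqrt\tau$, which is much larger than $\mu(\Lambda)$. Its volume is at most $C\sqrt\tau\,V$. So $Q'$ has at most $C\tau^{\alpha/2}V^\alpha$ vertices, all among the $n$ lattice points of $Q^+$. Since $\tau$ is a constant times a negative power of $V$, there are
\[
\exp\bigl(O(\tau^{\alpha/2}V^\alpha\log V)\bigr)=\exp(o(V^\alpha))
\]
possibilities for $Q'$. The two pieces together determine $Q$.
\end{proof}

Theorem~\ref{thm:caseB} and Lemma~\ref{lemma:pad} give $|\cB|\le2^{-\delta V^\alpha+o(V^\alpha)}|\cS_d(n)|$, as required.

\subsection{Hollow $3$-polytopes of width larger than one}

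Non-hollow lattice polytopes have width at least two. So $\cW(n)$ consists of $\cS_3(n)$ and some hollow polytopes. The only hollow lattice polygon of width larger than one is $\conv\{(0,0),(2,0),(0,2)\}$ (see, e.g.,~\cite{BHHS}). By Theorem~\ref{thm:known}(5), for large $n$ every hollow $P\in\cW(n)$ projects onto this triangle, say by forgetting the third coordinate.

Choose a lattice point of $P$ over each vertex of the triangle. After an equivalence preserving the projection, these three points have height $0$ or $1$. Then $P$ meets each of the six vertical lattice lines over the triangle at some height in $[0,1]$. Since $P$ has size $n$, all its lattice points have height in $[-n-1,n+1]$. Thus $P$ is determined by six (possibly empty) intervals of integers in that range. This leaves $O(n^{12})$ classes, which is negligible by Lemma~\ref{lemma:lower}.

The two subsections together give:

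\begin{theorem}
Theorem~\ref{thm:pattern} holds for $\cS_d(n)$ and, when $d=3$, for $\cW(n)$.
\end{theorem}

\section{Explicit patterns}

\subsection{A vertex with a missing generator}\label{sec:hole}

We use a cone of the type considered by Ewald and Wessels~\cite{EW}, truncated so that its recession cone is still $d$-dimensional. Let $v=(1,\dots,1,d+1)$ and
\begin{gather*}
\Sigma=\cone(e_1,\dots,e_{d-1},v)=\Bigl\{x:\ x_d\ge0,\ \ x_i\ge\frac{x_d}{d+1}\ \text{ for }i<d\Bigr\},\\
\lambda(x)=x_1+\dots+x_{d-1}-\frac{d}{d+1}\,x_d,\qquad
\Pi=\Sigma\cap\{\lambda\le1\}.
\end{gather*}
We have $\lambda(e_i)=1$ for $i<d$, and $\lambda(v)=-1$. So $\Pi$ has vertices $0,e_1,\dots,e_{d-1}$, and its unbounded edges leave them in the linearly independent directions $v,v+e_1,\dots,v+e_{d-1}$. Hence $\Pi$ forms a pattern with
\[
A=\{0,\ e_1,\dots,e_{d-1},\ v,\ v+2e_1,\dots,v+2e_{d-1}\}.
\]
For $d=3$, the set $A$ consists of the six columns of
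\[
\begin{pmatrix}
0&1&0&1&3&1\\
0&0&1&1&1&3\\
0&0&0&4&4&4
\end{pmatrix}.
\]

\begin{lemma}\label{lemma:hole}
If this pattern occurs in $P$, then $jP$ is not very ample for any $1\le j\le d-2$.
\end{lemma}

\begin{proof}
We may assume $A\subset P\subset\Pi$. Then $0$ is a vertex of $jP$, with tangent cone $\Sigma$. Let $p=(1,\dots,1)\in\Sigma$, and write $p$ as a sum of lattice points of $\Sigma$. All summands have non-negative coordinates, so one of them has $x_d=1$. Its other coordinates are positive integers, so it equals $p$. But
\[
\lambda(p)=d-2+\frac1{d+1}>j,
\]
so $p\notin jP$. Thus $p$ is not a sum of lattice points of $jP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:pattern}, Lemma~\ref{lemma:hole} with $j=1$, and~\eqref{eq:hierarchy}.

By Theorem~\ref{thm:BV} and Section~\ref{sec:size}, the three families have at most $\exp(CV^\alpha)$ or $\exp(Cn^\alpha)$ members. So for the lower bounds it is enough to find in each family one polytope with a unimodular triangulation. In $\cV_d(V)$ take a unimodular simplex. In the other two take
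\[
\conv\{\pm e_1,\dots,\pm e_{d-1},\,-e_d,\,(n-2d)e_d\}.
\]
It has size $n$ and is not hollow. Joining the unit segments on the last axis to the facets of $\conv\{\pm e_1,\dots,\pm e_{d-1}\}$ triangulates it unimodularly.
\end{proof}

The dilation $jP$ of any lattice $d$-polytope is normal for $j\ge d-1$~\cite{EW,BGT}. Lemma~\ref{lemma:hole} shows that this worst case is also the typical one:

\begin{theorem}
For almost every lattice $d$-polytope $P$, the dilation $jP$ is very ample if and only if it is normal, and this happens if and only if $j\ge d-1$.
\end{theorem}

\subsection{Prescribed cones and faces}\label{sec:faces}

A pointed rational $d$-dimensional cone forms a pattern with the set consisting of its apex and its primitive generators. An occurrence makes it a vertex cone of $P$.

Let now $F\subset\{x_d=0\}$ be a lattice polytope. Take
\[
\Pi=F+\cone(e_d,\,e_d+e_1,\dots,e_d+e_{d-1})
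\]
and any $A$ as in Definition~\ref{def:pattern}. Then $F$ is the face of $\Pi$ on which $x_d$ is minimal, and $A$ contains its vertices. So an occurrence $\varphi$ makes $\varphi(F)$ a face of $P$. By Theorem~\ref{thm:pattern} and Remark~\ref{rem:occ} we conclude:

\begin{theorem}
Fix a pointed rational $d$-dimensional cone $\Sigma$ and a lattice polytope $F$ of dimension less than $d$. Almost every polytope in $\cV_d(V)$ has $\Omega(V^\alpha)$ vertex cones equivalent to $\Sigma$ and $\Omega(V^\alpha)$ faces equivalent to $F$. The same is true, with $n$ in place of $V$, for $\cS_d(n)$ and (when $d=3$) for $\cW(n)$.
\end{theorem}

\begin{remark}
The constants in our proofs are very poor, and they do not indicate at which size the $13\%$ of~\cite{BSenum} starts to drop. Nor do we compare the four properties in~\eqref{eq:hierarchy} with one another. For instance, passing from $P$ to $P_S$ need not preserve normality, so the method does not tell what proportion of the normal polytopes have a unimodular triangulation.
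\end{remark}

\end{document}
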